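\documentclass[onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\E{\mathcal{E}}
\def\Ssum{\mathcal{S}}
\def\T{\mathcal{T}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}

\title{Small black holes in anti-de Sitter: echoes, a second tail and the approach to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A small black hole (BH) in anti-de Sitter (AdS) spacetime responds to a perturbation first as if it were asymptotically flat, and ultimately through its AdS quasinormal modes. We derive the law that connects these two regimes, for massless scalar wavepackets and in the limit where the mass $M$ is small compared with the AdS radius $\ell$. In Schwarzschild-AdS, the energy of a multipole $l$ first drops in steps fixed by the flat greybody factor. It then follows a {\it power law}, $t^{-(2l+3)/(2l+2)}$, throughout $\ell\ll t\ll\ell(\ell/M)^{2l+2}$. One explicit sum describes this second tail, its end and the final exponential decay, uniformly in time. For axisymmetric waves in Kerr-AdS, the same law governs each low-frequency multipole of the horizon signal and bounds the total energy from below. A generic spherical packet loses energy as $t^{-3/2}$ when the BH is static, whereas a spherical kick decays no faster than $t^{-7/6}$ when the BH spins.
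\end{abstract}

\maketitle

\section{Introduction}

Through the gauge/gravity duality, the relaxation of a BH in AdS describes how a strongly coupled theory returns to equilibrium~\cite{Maldacena,HH}. When the BH is much smaller than the AdS radius, this relaxation involves widely separated timescales. Time evolutions by Cardoso and Khanna~\cite{CK} (see also Refs.~\cite{ChanMann,BCP}) showed that a scalar wavepacket starts with the ringdown and Price tail~\cite{Price} of an asymptotically flat BH. The packet then travels between the boundary and the BH, and the long-lived quasinormal modes (QNMs) of AdS emerge. That study gave no law for the transition, and concluded that power laws are absent at times $t\gg\ell$.

Both ends of the process are now well understood. At the early end, Arnaudo and Withers~\cite{AW} proved that the first echo of the Regge-Wheeler field reproduces the flat reflection coefficient as $M/\ell\to0$. At the late end, the widths of individual QNMs are known from matched asymptotics and numerics~\cite{CD,UYF,BertiCP}, and can be estimated from the absorption per bounce~\cite{Brito}. Slower than exponential decay is known to arise from arbitrarily high multipoles. It is logarithmic for data of finite regularity~\cite{HS1,HS2}, and Crump and Santos found power laws with data-dependent exponents for analytic data~\cite{CS}.

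Here we determine the whole transition, and find that it contains a power law already at {\it fixed} multipole. The heuristic reason is simple. Set $p=2l+2$. At low frequency, both the absorption probability and the energy spectrum of the packet scale as $\omega^p$. After $N$ bounces only frequencies $M\omega\lesssim N^{-1/p}$ survive, and these carry an energy of order $N^{-1-1/p}$. Related reasoning, and numerical power laws, are familiar from echoes of horizonless objects~\cite{Correia,WA,WOA,Abedi}. Ref.~\cite{WOA}, in particular, attributes a power law followed by exponential decay to a sum over many QNMs.

This argument neglects the interference between echoes and the discreteness of the spectrum. Moreover, the surviving energy is a vanishing fraction of the initial one, so errors must be small compared with it. We control these effects uniformly in the number of bounces. The outcome is Theorem~1 below, which gives the energy at all times $t\gg\ell$ with explicit constants. Theorem~2 covers the first reflections.

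\section{Framework and analytical procedure}

\subsection{Wave equation}

In Boyer-Lindquist coordinates, an axisymmetric massless scalar in Kerr-AdS obeys
\beq
Z\,\partial_t^2\Phi=\partial_r(\Delta_r\partial_r\Phi)+\mathcal D\Phi\,,\qquad
Z=\frac{\varrho^4}{\Delta_r}-\frac{a^2\sin^2\theta}{\Delta_\theta}\,,\qquad
\mathcal D=\frac{1}{\sin\theta}\partial_\theta(\Delta_\theta\sin\theta\,\partial_\theta)\,,
\label{wave}
\eeq
where $\varrho^2=r^2+a^2$, $\Delta_r=\varrho^2(1+r^2/\ell^2)-2Mr$ and $\Delta_\theta=1-a^2\cos^2\theta/\ell^2$. For $a=0$ we allow any angular dependence, and $\mathcal D$ is then the Laplacian on the sphere. We impose Dirichlet conditions at infinity, for which the problem is well posed~\cite{Holzegel}. Since $\varrho^4/\Delta_r>a^2\geq a^2\sin^2\theta/\Delta_\theta$, the conserved energy
\beq
E=\frac12\int\left(Z\Phi_t^2+\Delta_r\Phi_r^2-\Phi\mathcal D\Phi\right)dr\,d\Omega
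\eeq
is positive.

Let $f=\Delta_r/\varrho^2$, and define the tortoise coordinate by $dx=dr/f$, with $x=0$ at $r=3M$. The horizon is at $x=-\infty$ and the boundary at a finite value $x=X$. Put $v=t+x$ and $\psi=\varrho\Phi$. Our observables are the signal $F=\partial_v\psi$ on the future horizon and the energy absorbed after time $v$,
\beq
\E(v)=\int_v^\infty dv'\int d\Omega\,F^2\leq E\,.
\eeq
By energy conservation, $\E(v)$ is a lower bound for the energy on any spacelike slice that joins the horizon at time $v$ to the boundary. For $a=0$ the two are equal, because the energy on such slices tends to zero at late times~\cite{HS1}.

\subsection{Parameters}

We fix $M$ and $|a|<M$, use units $M=1$, and let $\ell\to\infty$. The limiting Kerr BH has surface gravity $\kappa>0$, and we write
\beq
d=\sqrt{M^2-a^2}\,,\qquad r_+=M+d\,,\qquad \varrho_+^2=r_+^2+a^2\,,\qquad \xi=(r-M)/d\,.
\eeq
We also set
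\beq
p=2l+2\,,\qquad N=\frac{v}{\pi\ell}\,,\qquad h=\frac{\pi}{2X}\,,\qquad k_n=2n+l+3\,.
\eeq
We shall see that $h\ell\to1$, so $N$ counts the bounces. The positive constants $C$ and $c$ may depend on $a$, $l$ and the data, but never on $\ell$, $n$ or $v$. The notation $A\asymp B$ means $cB\leq A\leq CB$.

The results are expressed through
\beq
\beta_l=\frac{(2l-1)!!}{l!\,\varrho_+d^{\,l}}\,,\qquad
\sigma_l=\frac{4}{[\beta_l(2l+1)!!]^2}\,,\qquad
\hat\gamma_n=\frac{4^l\sigma_l}{\pi\ell^{p+1}}\,\frac{k_n\,(n+l+2)!\;\Gamma(n+l+\frac32)}{n!\;\Gamma(n+\frac52)}\,.
\label{gammahat}
\eeq
Here $\sigma_l\omega^p$ is the low-frequency absorption probability of Kerr for axisymmetric waves~\cite{Starobinsky}. By Stirling's formula,
\beq
\hat\gamma_n\asymp\frac{(n+1)^p}{\ell^{p+1}}\,,\qquad
\hat\gamma_n\sim\frac{\sigma_l}{2\pi\ell}\left(\frac{k_n}{\ell}\right)^p\quad(n\to\infty)\,.
\label{stirling}
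\eeq

\subsection{Initial data}

At $t=0$ we prescribe $\Phi=\Phi_0$ and $\partial_t\Phi=\Phi_1$. These functions are real, smooth, independent of $\ell$ and compactly supported in $r>r_+$. Let $Y_l$ be a real spherical harmonic of unit norm, axisymmetric if $a\neq0$. The data enter the late-time law only through
\beq
I_l=\frac{1}{\varrho_+}\int Z_\infty\,\Phi_1\,P_l(\xi)\,Y_l\,dr\,d\Omega\,,
\label{Il}
\eeq
where $Z_\infty$ is $Z$ at $\ell=\infty$ and $P_l$ is the Legendre polynomial.

\subsection{Green's function}

Let $S_l$ be the eigenfunction of $-\mathcal D+a^2\omega^2\sin^2\theta/\Delta_\theta$ that reduces to $Y_l$, normalized by $\int S_l^2d\Omega=1$. By analytic perturbation theory, $S_l$ and its eigenvalue $\lambda$ are holomorphic in $\omega^2$ and $\ell^{-2}$ near zero, and are real for real $\omega$. In particular, $\lambda=l(l+1)+O(|\omega|^2+\ell^{-2})$. For $a=0$ we have $S_l=Y_l$ and $\lambda=l(l+1)$ at all frequencies.

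For $\im\omega>0$, the transform $\hat\psi=\int_0^\infty dt\,e^{i\omega t}\int\psi S_l\,d\Omega$ satisfies
\beq
-\hat\psi''+(V-\omega^2)\hat\psi=g\,,\qquad
V=\frac{f}{\varrho^2}\left(\lambda+r\partial_rf+\frac{a^2f}{\varrho^2}\right),\qquad
g=\frac{\Delta_r}{\varrho^3}\int Z(\Phi_1-i\omega\Phi_0)S_l\,d\Omega\,,
\label{radial}
\eeq
where primes on radial functions denote $\partial_x$. Let $u_H\sim e^{-i\omega x}$ and $u_B\sim(X-x)^2$ be the homogeneous solutions fixed at the horizon and at the boundary. Their Wronskian is $W(\omega)=u_Bu_H'-u_B'u_H$, and its zeros are the QNMs.

For $x\leq0$ and large $\ell$ we have $|V|\leq Ce^{\kappa x}$. The usual Volterra iteration therefore makes $u_H$ holomorphic for $\im\omega>-\kappa/2$ (with $|\omega|$ small if $a\neq0$), and continuous as $\ell\to\infty$. The solution $u_B$ is holomorphic and even in $\omega$, and $W(-\bar\omega)=\overline{W(\omega)}$.

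The finite-energy solution of Eq.~\eqref{radial} is
\beq
\hat\psi(x)=\frac1W\int u_H(x_<)\,u_B(x_>)\,g(x')\,dx'\,,
\label{green}
\eeq
with $x_<$ and $x_>$ the smaller and larger of $x$ and $x'$. The projected transform of the horizon signal is
\beq
B(\omega)\equiv\int dv\,e^{i\omega v}\int FS_l\,d\Omega=-\frac{i\omega}{W}\int u_B\,g\,dx\,.
\label{B}
\eeq

To justify Eq.~\eqref{B}, note that $K=-\mathcal D-a^2\sin^2\theta\,\Delta_\theta^{-1}\partial_t^2$ commutes with the wave equation. Energy conservation and the Cauchy-Schwarz inequality in $r$ bound $\psi$ and $K\psi$ in $L^2(S^2)$ by $C(1+|x|)^{1/2}$, for $x\leq0$ and all $t$. Hence
\[
\psi_{xx}-\psi_{tt}=\frac{f}{\varrho^2}K\psi+\frac{\varrho''}{\varrho}\psi
\]
decays exponentially as $x\to-\infty$, uniformly in $t$. It follows that $\frac12(\partial_t+\partial_x)\psi$, taken at fixed $v$, tends to $F$ uniformly in $v$. By causality these functions vanish for $v$ below a fixed value. Transforming them and using Eq.~\eqref{green} gives Eq.~\eqref{B}. Since $F$ is square integrable, the formula extends to almost every real $\omega$ in the range considered.

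Finally, we define the multipole signal and its energy,
\beq
F_l(v)=\frac{1}{2\pi}\int_{\mathbb R}\chi(\omega)B(\omega)e^{-i\omega v}d\omega\,,\qquad \E_l(v)=\int_v^\infty F_l^2\,dv'\,.
\label{Fl}
\eeq
For $a=0$ we take $\chi\equiv1$. Then $\E$ is the sum of the $\E_l$ over a basis of harmonics, and $\E=\E_l$ for a single multipole. For $a\neq0$, $\chi$ is a fixed smooth, even cutoff with $0\leq\chi\leq1$. It equals one for $|\omega|\leq\delta_0/2$ and is supported in $|\omega|<\delta_0$, where $\delta_0$ is the constant of Lemma~2.

\subsection{Radial estimates}

We work in the strip $|\im\omega|\leq3h$ and write
\[
w(x)=\frac{x}{1+|\omega|x}\,,\qquad w_*=w(X/2)\,,\qquad |u|_x=|u(x)|+w(x)|u'(x)|\,.
\]
The first estimate is a standard one from potential scattering.

\medskip\noindent{\bf Lemma 1.} {\it Let $j\geq0$ be an integer. Suppose $u''=[j(j+1)/x^2+Q-\omega^2]u+s$ on a subinterval of $(0,X/2]$, with $\int|Q|w\,dx\leq C$. Then, for $x_1\leq x_2$,
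\beq
\frac{|u|_{x_2}}{w(x_2)^{j+1}}\leq C\frac{|u|_{x_1}}{w(x_1)^{j+1}}+C\int_{x_1}^{x_2}\frac{|s|}{w^j}\,dx\,.
\label{forward}
\eeq
If $s=0$, then also $w(x_1)^j|u|_{x_1}\leq Cw(x_2)^j|u|_{x_2}$.}

\medskip\noindent{\it Proof.} For $Q=s=0$, consider the Riccati-Bessel solutions that behave as $x^{j+1}$ and $x^{-j}$ at the origin. Their norms are at most $Cw^{j+1}$ and $Cw^{-j}$, and their Wronskian has modulus $2j+1$. Expanding $u$ in this basis gives both bounds, since $w$ is increasing. Variation of constants and Gronwall's inequality give the general case. \hfill$\square$

\medskip
We need the QNM widths and residues for a number of overtones that grows with $\ell$, so the known formulas at fixed $n$~\cite{CD,UYF} do not suffice. In the next lemma, $o(1)$ denotes a quantity that vanishes as the frequency and $1/\ell$ {\it both} tend to zero, with no restriction on their ratio.

\medskip\noindent{\bf Lemma 2.} {\it There is $\delta_0>0$ such that, for large $\ell$, the zeros of $W$ in the rectangle $|\re\omega|\leq\delta_0$, $|\im\omega|\leq2h$ are simple and come in pairs $\omega_n,-\bar\omega_n$, with $n=0,1,\dots$ The frequencies, the widths $\gamma_n=-\im\omega_n$ and the residues $b_n$ of $B$ satisfy
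\beq
\omega_n=h\,[k_n+o(1)]\,,\qquad \gamma_n=\hat\gamma_n[1+o(1)]\,,\qquad b_n=i\gamma_n[I_l+o(1)]\,.
\label{modes}
\eeq
Throughout the rectangle, $\gamma_n\asymp\hat\gamma_n$ and $|b_n|\leq C\gamma_n$. For $x$ in a fixed compact set,
\beq
|u_B(x)/W|\leq C\,[1+h/D(\omega)]\,,
\label{resolvent}
\eeq
where $D(\omega)$ is the distance to the nearest zero.}

\medskip\noindent{\it Proof.} We argue in the larger rectangle $|\re\omega|\leq2\delta_0$, $|\im\omega|\leq3h$, so that the edges cause no difficulty.

{\it (i) The potential.} We compare $V$ with the potential of pure AdS,
\[
V_0=h^2\left[\frac{l(l+1)}{\sin^2hx}+\frac{2}{\cos^2hx}\right],
\]
and claim that
\beq
|V-V_0|\leq C\left[\frac{\log(2+x)}{x^3}+\frac{|\omega|^2+h^2}{x^2}\right],\qquad 1\leq x<X\,.
\label{VV0}
\eeq
Let $f_0=1+r^2/\ell^2$, so that $f=f_0-2Mr/\varrho^2$. Equation~\eqref{radial} gives
\[
V=f_0\left[\frac{l(l+1)}{r^2}+\frac{2}{\ell^2}\right]+O(r^{-3}+\ell^{-3})+O\big((|\omega|^2+\ell^{-2})(r^{-2}+\ell^{-2})\big)\,.
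\]
The first term is $V_0$ with $(x,h)$ replaced by $(\tilde x,1/\ell)$, where $\tilde x=\ell\arctan(r/\ell)$.

Now $dx/d\tilde x=1+O(1/(rf_0))$. Hence $x-\tilde x=O(\log(2+x))$ and $X=\pi\ell/2+O(\log\ell)$. For $x\geq X/2$, the distances to the boundary $y=X-x$ and $\tilde y=\pi\ell/2-\tilde x$ differ by $O(y^4/\ell^4)$.

On each half of $(0,X)$, $V_0$ is the double pole at the nearer endpoint plus $h^2$ times a smooth function of $hx$. The replacement changes the smooth part by $O(\ell^{-3}\log\ell)$. It changes the pole by $O(x^{-3}\log(2+x))$ on the left half and by $O(\ell^{-3})$ on the right half. This proves Eq.~\eqref{VV0}.

{\it (ii) The solutions.} Let $U_H\sim x^{l+1}$ and $U_B\sim y^2$ be the solutions for $V_0$ that are regular at $0$ and at $X$. With $k=\omega/h$,
\beq
U_H=h^{-l-1}\sin^{l+1}(hx)\cos^2(hx)\;{}_2F_1\!\left(\tfrac{l+3+k}{2},\tfrac{l+3-k}{2};l+\tfrac32;\sin^2hx\right).
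\label{UH}
\eeq
Lemma~1 applies with $Q=O(h^2)$, and gives $|U_H|_x\leq Cw^{l+1}$ on the left half. In the variable $y$, and with $j=1$, it gives $|U_B|\leq Cw(y)^2$ on the right half. At the midpoint these bounds are sharp,
\beq
|U_H|_{X/2}\asymp w_*^{l+1}\,,\qquad |U_B|_{X/2}\asymp w_*^2\,.
\label{sharp}
\eeq
For bounded $k$ this follows from scaling and compactness. For large $k$ we have $\int|Q|w\,dx=O(1/|k|)$, so the solutions are close to Riccati-Bessel functions, for which it holds.

As $(\omega,1/\ell)\to0$, $u_H$ and its derivative converge on compact sets to those of the static Kerr solution
\[
u_0=\frac{\varrho}{\varrho_+}P_l(\xi)\,.
\]
At large $x$, $u_0\sim\beta_lx^{l+1}$ and $u_0'\sim(l+1)\beta_lx^l$.

Apply Eq.~\eqref{forward} to $u_H-\beta_lU_H$ between a large fixed $x_1$ and $X/2$, with source $s=\beta_l(V-V_0)U_H$. By Eq.~\eqref{VV0}, the source contributes at most
\[
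C\,\frac{\log x_1}{x_1}+C(|\omega|^2+h^2)\log\frac{1}{|\omega|+h}\,.
\]
This contribution and the mismatch at $x_1$ both vanish if we let first $(\omega,1/\ell)\to0$ and then $x_1\to\infty$. On the right half, the source term for $u_B-U_B$ is $O((\log X+|\omega|)/X)$. Therefore
\beq
|u_H-\beta_lU_H|_{X/2}=o(1)\,w_*^{l+1}\,,\qquad |u_B-U_B|_{X/2}=o(1)\,w_*^2\,.
\label{mid}
\eeq

{\it (iii) The zeros.} Evaluating the Wronskian at the midpoint gives $W=\beta_lW_0+o(1)\,w_*^{l+2}$. The pure AdS Wronskian follows from the behavior of Eq.~\eqref{UH} at the boundary,
\[
W_0=\frac{3\,\Gamma(\frac32)\,\Gamma(l+\frac32)\,h^{-l-2}}{\Gamma(\frac{l+3+k}{2})\,\Gamma(\frac{l+3-k}{2})}\,.
\]
By the reflection formula, $|W_0|\asymp w_*^{l+2}\min\{1,\mathrm{dist}(k,\{\pm k_n\})\}$.

For small $\delta_0$, Rouch\'e's theorem gives exactly one zero of $W$ in each disc $|k\mp k_n|<1/2$, and none elsewhere. The zero lies at a distance $o(1)$ from the center. Cauchy's estimates give
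\beq
\partial_\omega W(\omega_n)=\beta_l\,\partial_\omega W_0(hk_n)[1+o(1)]\,,
\label{Wprime}
\eeq
and $|\partial_\omega^2W|\leq C|\partial_\omega W(\omega_n)|/h$ on the disc.

The minimum principle, applied to $W/(\omega-\omega_n)$ on each disc, gives $|W|\geq cw_*^{l+2}\min\{1,D/h\}$. The second bound of Lemma~1 gives $|u_B|\leq Cw_*^{l+2}$ at $x=1$, and hence on compact sets. Together these prove Eq.~\eqref{resolvent}.

{\it (iv) Widths and residues.} At the respective zeros, write $u_B=q_nu_H$ and $U_B=q_n^0U_H$. Equations~\eqref{sharp} and~\eqref{mid}, with Cauchy's estimate for the $k$ dependence, give $q_n=q_n^0[1+o(1)]/\beta_l$. Differentiating the radial equation in $\omega$ gives the usual identity
\beq
\partial_\omega W_0(hk_n)=-2hk_n\,q_n^0\,\mathcal N_n\,,\qquad \mathcal N_n=\int_0^XU_H^2\,dx\,.
\label{norm}
\eeq
At $k=k_n$ the hypergeometric function is a multiple of the Jacobi polynomial $P_n^{(l+1/2,\,3/2)}(\cos2hx)$. Its standard norm gives
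\[
\mathcal N_n=\frac{\Gamma(l+\frac32)^2\;n!\;\Gamma(n+\frac52)}{2h^{2l+3}\,k_n\,(n+l+2)!\;\Gamma(n+l+\frac32)}\,.
\]

The width is far smaller than the error in the position of the zero, so we obtain it from an exact identity. The solutions $u_H(\omega)$ and $u_H(-\omega)$ have Wronskian $2i\omega$. Hence
\[
2i\omega_nq_n=W(-\omega_n)=\overline{W(\bar\omega_n)}=-2i\gamma_n\,\overline{\partial_\omega W(\omega_n)}\,[1+o(1)]\,.
\]
The last step is Taylor's formula, with $\bar\omega_n-\omega_n=2i\gamma_n=o(h)$. Using Eqs.~\eqref{Wprime} and~\eqref{norm}, we find
\[
\gamma_n=\frac{1+o(1)}{2\beta_l^2\mathcal N_n}=\hat\gamma_n[1+o(1)]\,.
\]
In the same way,
\[
b_n=-\frac{i\omega_nq_n}{\partial_\omega W(\omega_n)}\int u_Hg\,dx=i\gamma_n[1+o(1)]\int u_Hg\,dx\,.
\]
The last integral tends to $I_l$, because $u_H\to u_0$ and $S_l\to Y_l$. Decreasing $\delta_0$ if necessary gives $\gamma_n\asymp\hat\gamma_n$ and $|b_n|\leq C\gamma_n$. \hfill$\square$

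\medskip
For $a=0$ we also need the remaining frequencies. Let $u_\pm\sim e^{\pm i\omega x}$, as $x\to\infty$, be the Schwarzschild solutions at real frequency. The Schwarzschild horizon solution is $A_{\rm in}u_-+A_{\rm out}u_+$, with $|A_{\rm in}|^2-|A_{\rm out}|^2=1$. The greybody factor is $\T_l=|A_{\rm in}|^{-2}$.

\medskip\noindent{\bf Lemma 3.} {\it Let $a=0$ and fix $\delta>0$. As $\ell\to\infty$, uniformly for $|\re\omega|\geq\delta$, $|\im\omega|\leq h$ and $x$ in compact sets,
\beq
W=\frac{3i}{\omega}\left[A_{\rm in}e^{-i\omega X}-A_{\rm out}e^{i\omega X}+o(1)\right],\qquad
u_B=-\frac{3}{2\omega^2}\left[u_+e^{-i\omega X}+u_-e^{i\omega X}+o(1)\right],
\label{FP}
\eeq
with the Schwarzschild quantities evaluated at $\re\omega$. There is $c>0$, depending on $\delta$, such that on the part $\im\omega\geq-ch$ of this region $W\neq0$, $|u_B/W|\leq C/|\omega|$ and $|B|\leq C/|\omega|^2$.}

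\medskip\noindent{\it Proof.} On $x\geq X/2$ we have $V=2/y^2+O(h^2)$. By Lemma~1, $u_B$ agrees with $3\omega^{-2}[\sin(\omega y)/(\omega y)-\cos\omega y]$ up to a relative error $O(h/|\omega|)$ in norm. At the midpoint, therefore, $u_B=-3\omega^{-2}[\cos\omega y+o(1)]$, with the corresponding formula for $u_B'/\omega$.

On $x\leq X/2$, write a solution as $\alpha_+e^{i\omega x}+\alpha_-e^{-i\omega x}$, where $\alpha_\pm'=\pm Vue^{\mp i\omega x}/(2i\omega)$. The coefficients of this linear system are bounded by $Ce^{\kappa x/2}$ for $x<0$, and by $C/(1+x^2)$ for $x>0$. By dominated convergence they approach those of Schwarzschild in $L^1$, uniformly in $\re\omega$. The transfer matrices are thus bounded and converge uniformly, which gives Eq.~\eqref{FP}.

Since $A_{\rm in}$ is bounded, $|A_{\rm in}|-|A_{\rm out}|$ has a positive lower bound. Hence $|\omega W|$ is bounded below for $\im\omega\geq-ch$, if $c$ is small. Finally, $\int u_Bg\,dx=\omega^{-2}\int u_B(Vg-g'')\,dx$. Using this identity twice gives the bound on $B$. \hfill$\square$

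\section{Results}

\subsection{The decay law}

Our main result is that the energy is given by the sum
\beq
\Ssum_l(v)=I_l^2\sum_{n=0}^\infty\hat\gamma_n\,e^{-2\hat\gamma_nv}\,.
\label{S}
\eeq

\medskip\noindent{\bf Theorem 1.} {\it Let $a=0$ and $I_l\neq0$. For every $\eta\in(0,1/2)$ there are $\ell_0$ and $N_0$ such that, for all $\ell\geq\ell_0$ and all $N\geq N_0$,
\beq
(1-\eta)\,\Ssum_l\big((1+\eta)v\big)\leq\E_l(v)\leq(1+\eta)\,\Ssum_l\big((1-\eta)v\big)\,.
\label{main}
\eeq
For $0<|a|<M$ and axisymmetric data with $I_l\neq0$, the same holds for $N_0\leq N\leq T\ell^p$, where $T$ is any fixed constant. In both cases the lower bound also holds for the total energy $\E(v)$.}

\medskip\noindent{\it Proof.} Choose $\delta\leq\delta_0/2$ so small that, for $|\re\omega|\leq\delta$ and large $\ell$, the errors in Eq.~\eqref{modes} are much smaller than $\eta$. Constants in the remainder terms below may depend on $\delta$.

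{\it (i) Separating the long-lived modes.} Pick $\omega_c\in[\delta/2,\delta]$ of the form $h(k_n+1)$, which lies between two poles. By Lemma~2 and Eq.~\eqref{stirling}, the poles with $|\re\omega|<\omega_c$ have $\gamma_n\leq C\delta^ph\leq h/2$, with $C$ independent of $\delta$. The other poles of Lemma~2 have $\gamma_n\geq2ch$ for some $c>0$. For $a=0$, we decrease $c$ so that Lemma~3 applies on $|\re\omega|\geq\delta_0$.

Let $\mathcal C$ be the contour that runs along $\im\omega=-h$ for $|\re\omega|<\omega_c$ and along $\im\omega=-ch$ outside, with two vertical segments joining the pieces. It stays at a distance at least $ch$ from the poles of Lemma~2. By Eq.~\eqref{resolvent} and Lemma~3, $|\chi(\re\omega)B|\leq C/(1+|\omega|^2)$ on $\mathcal C$.

Deforming the integral~\eqref{Fl} to $\mathcal C$ gives
\[
F_l=P+F_{\mathcal C}+F_\chi\,,\qquad P(v)=-i\sum_jb_je^{-i\omega_jv}\,.
\]
The index $j$ runs over the poles with $|\re\omega|<\omega_c$, including the mirror poles $-\bar\omega_n$, whose residues are $-\bar b_n$. The term $F_{\mathcal C}$ is the integral along $\mathcal C$. The term $F_\chi$ comes from Stokes' theorem and vanishes for $a=0$. It is a constant multiple of
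\[
\int_0^{ch}ds\,e^{-sv}\int_{\mathbb R}\frac{d\chi}{d\omega}\,B(\omega-is)\,e^{-i\omega v}d\omega\,,
\]
and $B$ is bounded on the support of this integrand.

Let $\|\cdot\|$ be the norm of $L^2(v,\infty)$. Plancherel's theorem bounds the horizontal parts of $F_{\mathcal C}$ and the inner integral in $F_\chi$. The vertical segments contribute at most $Che^{-chv}$ pointwise. Consequently
\beq
\|F_{\mathcal C}\|\leq Ce^{-cN}\,,\qquad \|F_\chi\|\leq C/v\,.
\label{rem}
\eeq

{\it (ii) Interference.} With $z_j=b_je^{-i\omega_jv}$,
\[
\|P\|^2=\sum_j\frac{|z_j|^2}{2\gamma_j}+\sum_{j\neq j'}\frac{z_j\bar z_{j'}}{\gamma_j+\gamma_{j'}+i\,\re(\omega_j-\omega_{j'})}\,.
\]
Ordered by real part, the poles satisfy $|\re(\omega_j-\omega_{j'})|\geq h|j-j'|$. Dropping the widths from an off-diagonal denominator changes its inverse by at most $1/(h|j-j'|^2)$, and these changes sum to at most $(C/h)\sum|z_j|^2$.

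For what remains we use the Hilbert inequality of Montgomery and Vaughan~\cite{MV}. If real numbers $\mu_j$ are separated by at least $h$, then
\[
\Big|\sum_{j\neq j'}\frac{z_j\bar z_{j'}}{\mu_j-\mu_{j'}}\Big|\leq\frac{\pi}{h}\sum_j|z_j|^2\,.
\]
The off-diagonal sum is thus smaller than the diagonal one by a factor $C\max_j\gamma_j/h=O(\delta^p)$, at every time. Combining mirror pairs,
\beq
\|P\|^2=[1+O(\delta^p)]\sum_{0<\re\omega_n<\omega_c}\frac{|b_n|^2}{\gamma_n}\,e^{-2\gamma_nv}\,.
\label{diag}
\eeq
By Eq.~\eqref{modes}, $\|P\|^2$ obeys Eq.~\eqref{main} with $\eta/4$ in place of $\eta$, provided $\Ssum_l$ is truncated to the same modes.

{\it (iii) The remainders are relatively small.} Equation~\eqref{stirling} gives, for $N\geq1$,
\beq
cN^{-1-1/p}e^{-CN/\ell^p}\leq\sum_n\hat\gamma_ne^{-2\hat\gamma_nv}\leq CN^{-1-1/p}\,.
\label{Sbounds}
\eeq
For the upper bound, use $\hat\gamma_ne^{-\hat\gamma_nv}\leq1/v$ and compare $\sum_ne^{-\hat\gamma_nv}$ with an integral. For the lower bound, keep the terms with $n+1\leq\ell N^{-1/p}$ if $N\leq\ell^p$, and the term $n=0$ otherwise.

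The terms removed by the truncation have $\hat\gamma_n\geq c/\ell$, so they sum to at most $Ce^{-cN}$. For large $\ell$ and $N$, this and $\|F_{\mathcal C}\|^2$ are negligible compared with the lower bound in Eq.~\eqref{Sbounds}, with no upper limit on $N$. So is $\|F_\chi\|^2$ when $N\leq T\ell^p$. This proves Eq.~\eqref{main}.

{\it (iv) The total energy.} For $a=0$, $\E\geq\E_l$ by orthogonality. For $a\neq0$, $F_l$ is the convolution of $F$ with the inverse Fourier transform of $\chi S_l$. This map has norm at most one from $L^2(dv\,d\Omega)$ to $L^2(dv)$. Its kernel decays faster than any power of $v$, uniformly in $\ell$. Splitting $F$ at the time $(1-\eta)v$ gives
\[
\E_l(v)^{1/2}\leq\E\big((1-\eta)v\big)^{1/2}+\frac{C}{\eta v}\,.
\]
The last term is negligible, as was $\|F_\chi\|$. The lower bound for $\E$ follows after redefining $\eta$. \hfill$\square$

\medskip
Equations~\eqref{rem}--\eqref{Sbounds} and the bound $|b_n|\leq C\gamma_n$ also show that, for $a=0$, large $\ell$ and $N\geq1$,
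\beq
\E_l(v)\leq CN^{-1-1/p}\,,
\label{tight}
\eeq
whether or not $I_l$ vanishes.

\subsection{The second tail and its end}

Let $\ell\to\infty$ and $N\to\infty$ with $N/\ell^p\to0$. In the variable $N^{1/p}k_n/\ell$, Eq.~\eqref{S} is a Riemann sum whose mesh tends to zero. By Eq.~\eqref{stirling} and dominated convergence,
\[
\Ssum_l\sim\frac{I_l^2}{4\pi}\int_0^\infty\sigma_l\omega^pe^{-N\sigma_l\omega^p}d\omega\,.
\]
Theorem~1 therefore gives, with $M$ restored,
\beq
\boxed{\;\E_l(v)\sim\frac{\Gamma(1+1/p)}{4\pi p}\,\frac{I_l^2}{\sigma_l^{1/p}}\left(\frac{v}{\pi\ell}\right)^{-\frac{2l+3}{2l+2}}\,,\qquad \ell\ll v\ll\ell\left(\frac{\ell}{M}\right)^{2l+2}.\;}
\label{tail}
\eeq
The exponent depends only on $l$. In contrast with Price's law, higher multipoles decay more slowly. In particular, if $I_l\neq0$ for infinitely many $l$, the total energy obeys no bound $CN^{-1-\epsilon}$, with $\epsilon>0$, uniformly in $\ell$.

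If instead $N/\ell^p$ tends to a positive constant, Theorem~1 gives $\E_l\sim\Ssum_l$, and the discreteness of the spectrum shows. For the monopole, $\hat\gamma_n=8\varrho_+^2(n+1)(n+2)/(\pi\ell^3)$, and the sum is a derivative of a Jacobi theta function,
\beq
\Ssum_0(v)=-\frac{I_0^2}{4}\frac{d}{dv}\left[e^{\tau}\,\vartheta_2(0,e^{-4\tau})\right],\qquad \tau=\frac{4\varrho_+^2v}{\pi\ell^3}\,.
\label{theta}
\eeq
This passes from $I_0^2N^{-3/2}/(32\sqrt\pi\varrho_+)$ at small $\tau$ to $I_0^2\hat\gamma_0e^{-2\hat\gamma_0v}$ at large $\tau$. For $a=0$, Theorem~1 continues to hold at all later times, where $\log\Ssum_l$ decreases at the rate $2\hat\gamma_0$.

There is thus no conflict with the exponential decay of a fixed multipole as $t\to\infty$ at fixed $\ell$~\cite{HH}. That stage, however, begins only after about $(\ell/M)^{2l+2}$ bounces. For $a=l=0$ and $\ell=64M$, Eq.~\eqref{gammahat} gives $\ell\hat\gamma_0=1/(64\pi)\approx0.00497$, close to the frequency-domain value $0.0049$ quoted in Ref.~\cite{CK}. In that example $2\hat\gamma_0v$ reaches one after only $32$ bounces, which leaves little room for the tail. For $\ell=10^4M$ it takes about $8\times10^5$ bounces.

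The tail is also present in the field at a fixed radius, which is what time evolutions usually record. Let $a=0$, $I_l\neq0$ and $\Phi_l=\int\Phi Y_l\,d\Omega$, and repeat the proof of Theorem~1 with $\hat\psi(x)$ in place of $B$. By Eq.~\eqref{green} and Lemmas~2 and~3, $\hat\psi$ is bounded on $\mathcal C$. It is $O(1/|\omega|)$ at high frequency, because it equals $-g/\omega^2$ plus $\omega^{-2}$ times the solution with source $Vg-g''$. This suffices for the contour shift and for Eq.~\eqref{rem}.

The residues are now $ib_nu_H(x)/\omega_n$. Each term of Eq.~\eqref{diag} thus acquires a factor $u_0^2\ell^2/k_n^2$, up to a relative error that vanishes with $\delta$ and $1/\ell$. Evaluating the Riemann sum in the window of Eq.~\eqref{tail}, we obtain
\beq
\int_t^\infty\Phi_l(t',r)^2\,dt'\sim\frac{\Gamma(1-1/p)}{4\pi p}\,\frac{I_l^2\,\sigma_l^{1/p}P_l(\xi)^2}{\varrho_+^2}\left(\frac{t}{\pi\ell}\right)^{-1+1/p}.
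\eeq
The root-mean-square field over the interval $[t,2t]$ therefore falls as $t^{-(4l+3)/(4l+4)}$. For the monopole this is $t^{-3/4}$, to be compared with the $t^{-3}$ of the first tail.

\subsection{Rotation}

Consider a spherical kick, $\Phi_0=0$ and $\Phi_1=G(r)Y_0$, with $G\geq0$ not identically zero. These are the monopole data of Ref.~\cite{CK}, with a compactly supported profile in place of a Gaussian. Clearly $I_0>0$, and for $a=0$ the total energy decays as $N^{-3/2}$.

For $a\neq0$, the term $-a^2\sin^2\theta$ in $Z_\infty$ also feeds the quadrupole. Similar mixing of Boyer-Lindquist multipoles is known to affect tails in Kerr~\cite{BK}. Since $\int\sin^2\theta\,Y_0Y_2\,d\Omega=-2/(3\sqrt5)$ and $P_2(\xi)>0$ outside the horizon,
\[
I_2=\frac{2a^2}{3\sqrt5\,\varrho_+}\int G(r)P_2(\xi)\,dr>0\,.
\]
Theorem~1 with $l=2$ then gives
\beq
\E(v)\geq[1-o(1)]\,\frac{\Gamma(7/6)}{24\pi}\,\frac{I_2^2}{\sigma_2^{1/6}}\left(\frac{v}{\pi\ell}\right)^{-7/6},\qquad \ell\ll v\ll\ell\left(\frac{\ell}{M}\right)^6.
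\label{kerr}
\eeq
Any nonzero subextremal spin thus slows the decay of this packet, although axisymmetric waves are not superradiant. It also delays the exponential stage, from $(\ell/M)^2$ bounces to at least $(\ell/M)^6$.

\subsection{The first reflections}

It remains to describe a fixed number of bounces. Let $a=0$. For each harmonic, define in the Schwarzschild geometry
\[
J(\omega)=\int u_Hg\,dx\,,\qquad d\mu_l=\frac{1}{8\pi}\,\T_l\,|J|^2\,d\omega\,,\qquad\omega\in\mathbb R\,.
\]
The outgoing amplitude of $\partial_t\psi$ at infinity is $J/(2A_{\rm in})$. Hence $d\mu_l$ is the energy spectrum that the same data would radiate in asymptotically flat spacetime.

\medskip\noindent{\bf Theorem 2.} {\it Let $a=0$, and let $N>0$ be fixed and not an integer. For data with any angular dependence,
\beq
\lim_{\ell\to\infty}\E(\pi\ell N)=\sum_{\rm harmonics}\int(1-\T_l)^{\lfloor N\rfloor}\,d\mu_l\,.
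\label{stairs}
\eeq}

\noindent{\it Proof.} We use the geometric series for echoes, as in Refs.~\cite{Mark,AW}. Take $\im\omega=sh$ with $s\in[1/2,1]$. Put $\zeta=e^{2i\omega X}$, so that $|\zeta|=e^{-\pi s}$, and $R=A_{\rm out}/A_{\rm in}$. For $\re\omega\neq0$, Eqs.~\eqref{B} and~\eqref{FP} give
\[
B=\frac{1}{2A_{\rm in}}\int u_+g\,dx+\frac{J}{2A_{\rm in}^2}\,\frac{\zeta}{1-R\zeta}+o(1)\,.
\]
Lemmas~2 and~3 give $|B|\leq C/(1+|\omega|^2)$ on the whole line.

Expand in powers of $\zeta$ and apply Plancherel's theorem. As $X\to\infty$, the cross terms vanish by the Riemann-Lebesgue lemma. Since $|R|^2=1-\T_l$, we are left with
\[
\int e^{-2shv}F_l^2\,dv\;\longrightarrow\;\sum_{j=0}^\infty e_j\,e^{-2\pi sj}\,,\qquad e_j=\int\T_l(1-\T_l)^{j-1}d\mu_l\quad(j\geq1)\,,
\]
where $e_0$ is the energy absorbed promptly.

In the variable $hv/\pi$, the measures $F_l^2dv$ have bounded mass and are supported in $[-o(1),\infty)$. By Eq.~\eqref{tight}, no mass escapes to infinity. A Laplace transform is determined by its values on an interval, so every limit point consists of the masses $e_j$ placed at the integers $j$. Summing over $j>N$ gives Eq.~\eqref{stairs} for one harmonic.

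Each $\E_l$ is bounded by the initial energy of its harmonic, and these energies have a summable bound independent of $\ell$. Dominated convergence gives the full sum. \hfill$\square$

\section{Conclusions}

The relaxation of a small Schwarzschild-AdS BH has three stages after the flat ringdown and tail. The energy of a multipole first falls in steps, Eq.~\eqref{stairs}. It then follows the second tail, Eq.~\eqref{tail}. The fundamental QNM takes over only after about $(\ell/M)^{2l+2}$ bounces, through the crossover~\eqref{S}. Flat spacetime leaves its imprint on all three stages, since their rates are fixed by the flat absorption probability. The second tail needs no branch cut and no high multipoles: it is built from the overtones of a single $l$.

These results are asymptotic in $M/\ell$, and we have not estimated the rate of convergence. For rotating BHs we obtained the law for each low-frequency multipole, but only a lower bound for the total energy. Whether $7/6$ is the exact exponent in Eq.~\eqref{kerr} depends on estimates uniform in $l$, which we do not have. Non-axisymmetric waves, for which superradiant growth competes with absorption, also remain outside our analysis.

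\end{document}
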